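# Capacity Limits for Adaptive and Non-Adaptive Quantum Reading

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantum reading, a message is stored as a sequence of quantum channels and is recovered by probing each channel once. Das and Wilde asked whether adaptive probing can increase the capacity. We show that it can, and we determine the largest possible increase. For a memory cell with $2^L$ letters, the adaptive capacity $C_{\rm a}$ and the non-adaptive capacity $C_{\rm na}$ satisfy $C_{\rm a}\le (L+C_{\rm na})/2$. We give explicit cells with $C_{\rm a}\ge L/2$ and $C_{\rm na}=O(\log L)$, where non-adaptive probes may be entangled across all positions and with a reference. These results determine the limiting region of pairs $(C_{\rm na}/L,C_{\rm a}/L)$. The logarithm is necessary: $C_{\rm na}=o(\log L)$ forces $C_{\rm a}\le(1/3+o(1))L$, and the constant $1/3$ is attained. We also give cells with $C_{\rm na}\le 12$ and $C_{\rm a}\ge L/\log^*L$. The exponential separation holds for unitary cells, and a strict separation holds for a cell with two letters.

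## I. Introduction

The quantum reading problem (cf. [1]–[5]) models the retrieval of classical data from a medium that is interrogated with quantum probes. An encoder writes a codeword $x^n$ by placing the channel $\mathcal N^{x_i}$ at position $i$. A reader, who controls the input and receives the output of every channel, uses each position once and estimates the message. The basic quantity is the largest number of bits per position that can be read reliably.

A reading procedure is either non-adaptive or adaptive. A non-adaptive reader prepares all probes in advance, in an arbitrary entangled state [3], [4]. An adaptive reader may build each probe from the earlier outputs [5]. For classical channels the two capacities agree. Das and Wilde showed that the *zero-error* capacities can differ for quantum channels [5]. They left open whether the ordinary capacities, defined with vanishing error, can differ, and they suspected that they can [6, Conclusion]; see also [7].

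### A. Our Contributions

We answer this question affirmatively and quantify the benefit of adaptivity. Let $L$ be the logarithm of the alphabet size.

Firstly, we prove a single-letter converse for non-adaptive reading that covers arbitrary entangled probes (Theorem 1). We apply it to explicit measure-and-prepare cells (Theorem 4). For each $r\ge2$, these cells have $C_{\rm a}\ge L/r$, while $C_{\rm na}$ is at most of the order of the $(r-1)$-fold iterated logarithm of $L$.

Secondly, we prove two converses for adaptive reading that hold for every cell (Theorems 2 and 3). They show that our constructions are asymptotically optimal for $r=2$ and $r=3$. As a consequence, we obtain the exact limiting region of normalized capacity pairs (Corollary 2).

Thirdly, we show that neither noise nor a large alphabet is needed. There is an exponential separation for unitary cells (Theorem 5) and a strict separation for a binary cell with a qutrit input (Theorem 6).

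### B. Comparison to Previous Work

The closest works are [5], [6]. They prove that adaptivity does not help for jointly covariant and, more generally, environment-seizable cells. Pascual Abraldes and Winter recently proved the same for jointly classical–quantum cells. Their result is reported and rederived by Singh, Huang and Wilde [8], who also give a general converse in terms of a channel information radius. Lupo and Pirandola [4] showed that entanglement across positions can raise non-adaptive rates, so a separation has to account for such probes. To our knowledge, no cell with $C_{\rm a}>C_{\rm na}$ was previously known.

For the discrimination of two channels, adaptivity can improve the error probability [9] and its symmetric exponent [10], but not the Stein exponent [11]. These results do not settle the reading problem, in which the encoder chooses among exponentially many channel sequences.

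Several of our tools come from earlier work. The idea of one channel use producing a key for the next is due to Harrow, Hassidim, Leung and Watrous [9], and it underlies the zero-error example of [5]. Our low-dimensional keys are the quantum fingerprints of Buhrman, Cleve, Watrous and de Wolf [12]. Theorem 1 uses a letter-by-letter change of measure to a fixed reference, a classical technique applied to query-dependent noise in [13]. The telescoping of information gains in Theorems 2 and 3 follows [5], and the hybrid argument in Theorem 5 is that of Leung and Smith [14].

## II. Problem Formulation

### Notation

All Hilbert spaces are finite-dimensional and logarithms are base 2. We write $[n]=\{1,\dots,n\}$. The von Neumann entropy, the binary entropy and the operator norm are denoted by $S$, $h$ and $\|\cdot\|$. For positive semidefinite operators, $D(\alpha\|\beta)=\operatorname{Tr}\alpha(\log\alpha-\log\beta)$. An *instrument* is a finite family of completely positive (CP) maps whose direct sum preserves the trace. Given $L\ge2$, set
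$$\lambda_0=L,\qquad \lambda_s=\max\{2,\log\lambda_{s-1}\}.$$
Finally, $\log^*L$ is the number of applications of $\log$ needed to bring $L$ to at most 1.

### A. Memory Cells

A *memory cell* is a finite family $\{\mathcal N^x\}_{x\in\mathcal X}$ of channels from $A$ to $B$, and $L=\log|\mathcal X|$. Its single-use information is
$$\chi=\sup_{p,\;\rho_{RA}} I(X;RB),$$
where $X\sim p$ and, given $X=x$, the system $RB$ is in the state $\mathcal N^x(\rho_{RA})$. Identity maps on reference systems are suppressed.

Most of our cells have the following form.

**Definition 1.** A cell is *flagged with weights* $\{c_z\}$ if
$$\mathcal N^x(\rho)=\bigoplus_z \mathcal N^x_z(\rho)\otimes\tau^x_z,$$
where each $\{\mathcal N_z^x\}_z$ is an instrument, each $\tau_z^x$ is a state, and there is one instrument $\{\mathcal M_z\}_z$ such that $c_z\mathcal M_z-\mathcal N^x_z$ is CP for all $x$ and $z$.

### B. Non-Adaptive Reading Procedures

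The message $W$ is uniform on $[M]$. An encoder is a map $w\mapsto x^n(w)\in\mathcal X^n$, and we write $X_i=x_i(W)$.

**Definition 2.** An $(n,M,\varepsilon)$-non-adaptive procedure consists of an encoder, a probe state $\rho_{RA_1\cdots A_n}$ and a measurement on $RB_1\cdots B_n$. When each $A_i$ is sent through $\mathcal N^{X_i}$, the measurement returns $W$ with probability at least $1-\varepsilon$.

### C. Adaptive Reading Procedures

**Definition 3** ([5]). An $(n,M,\varepsilon)$-adaptive procedure consists of an encoder, a state on $R_1A_1$, channels $R_iB_i\to R_{i+1}A_{i+1}$ for $i\in[n-1]$, and a measurement on $R_nB_n$. When each $A_i$ is sent through $\mathcal N^{X_i}$ in turn, the measurement returns $W$ with probability at least $1-\varepsilon$.

The capacities $C_{\rm na}$ and $C_{\rm a}$ are the suprema of $\liminf_n \frac1n\log M$ over sequences of procedures of the respective kind with $\varepsilon\to0$. The Holevo–Schumacher–Westmoreland (HSW) theorem [15], [16] states that the Holevo information of a classical–quantum channel is an achievable rate. Hence
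$$\chi\le C_{\rm na}\le C_{\rm a}\le L. \tag{1}$$

## III. Converse Bounds

### A. Non-Asymptotic Bound for Non-Adaptive Reading

For a flagged cell, define
$$\Gamma=\sup_{p,\;\rho_A}\ \inf_{\{\sigma_z\}}\ \sum_{x,z}p(x)\operatorname{Tr}[\mathcal N_z^x(\rho)]\,\big(D(\tau_z^x\|\sigma_z)+\log c_z\big), \tag{2}$$
where the $\sigma_z$ are states and terms of probability zero are omitted.

**Theorem 1.** *Every $(n,M,\varepsilon)$-non-adaptive procedure for a flagged cell satisfies*
$$(1-\varepsilon)\log M\le n\Gamma+1.$$
*In particular, $C_{\rm na}\le\Gamma$.*

We prove Theorem 1 in Appendix A. Expression (2) involves neither a reference system nor a regularization. The states $\sigma_z$ may depend on the input $\rho$ because the input to each position is independent of the message. This is the step that fails for an adaptive reader.

### B. Non-Asymptotic Bounds for Adaptive Reading

**Theorem 2.** *For any cell, every $(n,M,\varepsilon)$-adaptive procedure satisfies*
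$$(1-\varepsilon)\log M\le \frac n2(L+\chi)+1.$$
*In particular, $C_{\rm a}\le (L+C_{\rm na})/2$.*

The proof is in Appendix B. Informally, a reader learns at most $\chi$ bits about the part of a letter that is new given the earlier letters. Anything else that it learns has been written at least twice.

When $\chi$ is much smaller than $\log L$, writing twice is not enough.

**Theorem 3.** *For any cell with $L\ge2$, every $(n,M,\varepsilon)$-adaptive procedure satisfies*
$$(1-\varepsilon)\log M\le nL\left(\frac13+8\sqrt{\frac{\chi+1}{\log L}}\right)+1.$$
*In particular, if $C_{\rm na}=o(\log L)$ as $L\to\infty$, then $C_{\rm a}\le(1/3+o(1))L$.*

The proof, in Appendix C, compares three observers: the reader, an observer holding many independent runs of the reader, and an observer who knows the past letters.

## IV. The Benefit of Adaptivity

### A. Case of Key Cells

An *$(m,\mu)$-key family* is a family $\{P_x\}_{x\in\mathcal X}$ of projectors on a space $\mathcal H$ such that
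$$\operatorname{Tr}P_x\ge \frac{\dim\mathcal H}{m},\qquad \|P_xP_y\|\le\mu\quad(x\ne y).$$
The *key* of $x$ is $\kappa_x=P_x/\operatorname{Tr}P_x$. It satisfies $\kappa_x\le m\pi$, where $\pi$ is the maximally mixed state.

For example, let the letters be distinct polynomials $f_x$ of degree less than $k$ over $\mathbb F_q$. The fingerprints [12]
$$|\psi_x\rangle=q^{-1/2}\sum_{a\in\mathbb F_q}|a\rangle|f_x(a)\rangle \tag{3}$$
give a $(q^2,(k-1)/q)$-key family, since two such polynomials agree in at most $k-1$ points.

**Definition 4.** Let $r\ge2$. For $j\in[r-1]$, let $\{P^j_x\}$ be an $(m_j,\mu_j)$-key family on $\mathcal H_j$, with keys $\kappa_x^j$. Put $\mathcal H_0=\mathbb C$ and $P_x^0=1$. Put $\mathcal H_r=\mathbb C^{\mathcal X}$, $\kappa_x^r=|x\rangle\langle x|$ and $m_r=2^L$. The *$r$-level key cell* has input space $\mathcal H_0\oplus\dots\oplus\mathcal H_{r-1}$, and $\mathcal N^x$ acts as follows.

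1. It measures which summand $\mathcal H_{j-1}$ contains the input, and reports $j$.
2. It measures $\{P^{j-1}_x,\,I-P_x^{j-1}\}$, reports "pass" or "fail" respectively, and discards the input.
3. On "pass", it also outputs $\kappa^j_x$.

**Theorem 4.** *Every $r$-level key cell satisfies*
$$C_{\rm a}\ge \frac Lr,\qquad C_{\rm na}\le\max\Big\{\log m_1,\ 4+\max_{2\le j\le r}\mu_{j-1}\log m_j\Big\}. \tag{4}$$
*The rate $L/r$ is achieved with zero error. For all integers $L,r\ge2$, there is an explicit $r$-level key cell with $C_{\rm na}\le 2\lambda_{r-1}+8$.*

The proof is in Appendix D. Combining Theorem 4 with Theorems 2 and 3 gives the following.

**Corollary 1.** *For integers $L\ge4$, the cells of Theorem 4 satisfy:*

| Levels | Non-adaptive capacity | Adaptive capacity |
|---|---|---|
| $r=2$ | $C_{\rm na}\le 2\log L+8$ | $L/2\le C_{\rm a}\le L/2+\log L+4$ |
| $r=3$ | $C_{\rm na}=O(\log\log L)$ | $C_{\rm a}=(1/3+o(1))L$ |
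| $r=\log^*L$ | $C_{\rm na}\le12$ | $C_{\rm a}\ge L/\log^*L$ |

Four remarks follow. Firstly, the separation appears at moderate sizes. Take $r=2$ and use (3) with $q=256$ and all polynomials of degree less than 16. Then $L=128$, a key occupies 16 qubits, and (4) gives $C_{\rm na}\le16$ and $C_{\rm a}\ge64$.

Secondly, the keys have to be quantum. If the key were a short classical hash of $x$, the encoder could use only letters with one hash value, and a fixed probe would pass for all of them. In contrast, any fixed state passes the tests of a key family with appreciable probability for only a few letters.

Thirdly, $C_{\rm na}$ can tend to zero while $C_{\rm a}$ diverges. Let the two-level cell output an erasure flag with probability $1-\eta$. Giving this flag weight 1 multiplies $\Gamma$ by $\eta$. Writing each letter twice yields an erasure channel with success probability $\eta^2$, so $C_{\rm a}\ge\eta^2L/2$. Now take $\eta=L^{-1/3}$.

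Fourthly, the earlier general converses are loose by a factor approaching two on the two-level cell. The information-gain bound of [5] and the radius bound of [8] both allow the input $\kappa^1_x$ when the letter is $x$. Both are therefore at least $L-\log m_1=L-O(\log L)$.

### B. The Region of Capacity Pairs

**Corollary 2.** *A pair $(a,b)$ is the limit of $(C_{\rm na}/L,\,C_{\rm a}/L)$ along some sequence of cells with $L\to\infty$ if and only if*
$$0\le a\le b\le\frac{1+a}2 .$$

The proof is at the end of Appendix D. In particular, the largest possible value of $C_{\rm a}-C_{\rm na}$ is $(1/2+o(1))L$.

### C. Case of Unitary Cells

In the model of Bose, Rallan and Vedral [1], every $\mathcal N^x$ is unitary. The exponential separation persists there.

**Theorem 5.** *For every integer $L\ge4$, there is an explicit cell of $2^L$ unitary channels with $C_{\rm a}\ge L/2$ and $C_{\rm na}=O(\log L)$.*

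The proof is in Appendix E.

### D. Case of a Binary Cell

Let $\mathcal X=\{+1,-1\}$, and let the input space have basis $|0\rangle,|1\rangle,|2\rangle$. Put
$$\sin\theta=2^{-8},\qquad h_0=h(\sin^2\theta),\qquad \nu=\log\tfrac43,\qquad \eta=\frac{4h_0}{3\nu}<1,$$
where $0<\theta<\pi/2$. For $z=\pm1$, let $|\phi_z\rangle=\frac{\sqrt3}2|0\rangle+\frac z2|1\rangle$. The operators $E_{\pm1}=\frac23|\phi_{\pm1}\rangle\langle\phi_{\pm1}|$ and $E_0=\frac23|1\rangle\langle1|$ form the trine measurement on a qubit.

The channel $\mathcal N^x$ first measures whether the input is $|2\rangle$. It then takes one of the following branches and reports which one.

- If the input is $|2\rangle$, it outputs $|\kappa_x\rangle=\cos\theta|0\rangle-x\sin\theta|1\rangle$.
- Otherwise, with probability $1-\eta$, it returns the qubit unchanged.
- Otherwise, with probability $\eta$, it performs the trine measurement and outputs the outcome $Z$ and a bit $Y$. The bit is uniform if $Z=x$, and is 0 if $Z\ne x$.

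**Theorem 6.** *This cell has $C_{\rm na}=h_0$ and $C_{\rm a}\ge1.0003\,h_0$.*

The proof is in Appendix F. Here the instrument acting on the input does not depend on $x$. Thus the equality $C_{\rm a}=C_{\rm na}$ for jointly classical–quantum cells [8] fails once the common basis measurement is replaced by a common instrument.

## V. Conclusion

We showed that adaptivity increases the quantum reading capacity, exponentially so for some cells, and we determined the limiting region of normalized capacity pairs.

Some questions remain. Firstly, we have not proved that the rate $L/r$ in Theorem 4 is optimal for $r\ge4$. In particular, for bounded $C_{\rm na}$ our bounds leave the range between $L/\log^*L$ and $(1/3+o(1))L$. Secondly, the keys used in Appendix D for the multi-level cells have very large dimension, and smaller ones would be of interest. Finally, our results do not cover bosonic cells under an energy constraint.

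## Appendix

Besides the chain rule and data processing, we use the following known facts.

**(F1)** If $O$ is the system measured at the end of an $(n,M,\varepsilon)$ procedure, then $(1-\varepsilon)\log M\le I(W;O)+1$. This follows from Fano's inequality and Holevo's bound.

**(F2)** For an ensemble $\{p(x),\omega_x\}$ on $O$ with average $\bar\omega$, and any state $\sigma$,
$$\sum_xp(x)D(\omega_x\|\sigma)=I(X;O)+D(\bar\omega\|\sigma)\ge I(X;O).$$
Also, $\alpha\le c\beta$ implies $D(\alpha\|\beta)\le(\operatorname{Tr}\alpha)\log c$.

**(F3)** For finitely many states $\omega_x$, there is a state $\sigma$ with $D(\omega_x\|\sigma)\le\max_pI(X;O)$ for all $x$ [17]. Hence, for each $\rho_{RA}$, there is a state $\sigma$ with $D(\mathcal N^x(\rho)\|\sigma)\le\chi$ for all $x$.

**(F4)** Let $\mathsf E_\gamma(\alpha\|\beta)=\max_{0\le T\le I}\operatorname{Tr}T(\alpha-\gamma\beta)$. For states $\alpha,\beta$, Frenkel's formula [18], in the form given in [19], reads
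$$D(\alpha\|\beta)=\log e\int_1^\infty\Big(\frac{\mathsf E_\gamma(\alpha\|\beta)}{\gamma}+\frac{\mathsf E_\gamma(\beta\|\alpha)}{\gamma^2}\Big)d\gamma .$$
Since $0\le \mathsf E_\gamma\le1$, it follows that
$$0\le D(\alpha\|\beta)-\int_0^\infty \mathsf E_{2^u}(\alpha\|\beta)\,du\le\log e.$$

**(F5)** If $\frac12\|\omega_{BC}-\omega'_{BC}\|_1\le\delta\le1$, then $|S(B|C)_\omega-S(B|C)_{\omega'}|\le2\delta\log\dim B+2$ [20].

### A. Proof of the Non-Adaptive Converse (Theorem 1)

Let $\rho$ be the probe and let $\rho_i$ be its marginal on $A_i$. For each $i$, choose states $\sigma_{i,z}$ attaining the infimum in (2) for the input $\rho_i$ and the law of $X_i$. By (F2), the appropriate weighted averages of the $\tau_z^x$ attain it.

Fix a message $w$ with codeword $x^n$, and define
$$\alpha^w_{z^n}=\Big(\bigotimes_i\mathcal N^{x_i}_{z_i}\Big)(\rho),\qquad \beta_{z^n}=\Big(\bigotimes_i\mathcal M_{z_i}\Big)(\rho).$$
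The output state and a message-independent comparison state are
$$\omega^w=\bigoplus_{z^n}\alpha^w_{z^n}\otimes\bigotimes_i\tau^{x_i}_{z_i},\qquad \tilde\omega=\bigoplus_{z^n}\beta_{z^n}\otimes\bigotimes_i\sigma_{i,z_i}.$$

Write each $c_{z_i}\mathcal M_{z_i}$ as $\mathcal N^{x_i}_{z_i}$ plus a CP map, and expand the tensor product. This gives $\alpha^w_{z^n}\le(\prod_ic_{z_i})\beta_{z^n}$. Therefore
$$
\begin{aligned}
D(\omega^w\|\tilde\omega)
&\le\sum_{z^n}\operatorname{Tr}[\alpha^w_{z^n}]\sum_i\big(\log c_{z_i}+D(\tau^{x_i}_{z_i}\|\sigma_{i,z_i})\big)\\
&=\sum_i\sum_z\operatorname{Tr}[\mathcal N_z^{x_i}(\rho_i)]\big(\log c_z+D(\tau^{x_i}_z\|\sigma_{i,z})\big).
\end{aligned}
$$
The inequality uses (F2). The equality holds because the instruments at positions other than $i$ preserve the trace.

Averaging over $w$ and using (F2) gives $I(W;RB^n)\le n\Gamma$. The theorem follows from (F1). ∎

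### B. Proof of the First Adaptive Converse (Theorem 2)

Write $Q_i=R_iA_i$ and $O_i=R_iB_i$ for the reader's systems just before and just after use $i$. Put $J=I(W;O_n)$. Since the state of $O_n$ depends on $W$ only through $X^n$,
$$J\le H(X^n)\le\sum_{i}\big[L-I(X_i;X^{i-1})\big]. \tag{5}$$

For $t\ge1$, consider $t$ runs of the procedure that are independent given $W$. Denote their joint systems by $Q_i^t$ and $O_i^t$. Given $X_i$, the system $O_i^t$ is obtained from $Q_i^t$ by a fixed channel, so $I(W;O^t_i|X_i)\le I(W;Q^t_i|X_i)$. As $X_i$ is a function of $W$, the chain rule gives
$$I(W;O_i^t)-I(W;Q_i^t)\le I(X_i;O^t_i)-I(X_i;Q^t_i).$$
Moreover, $I(W;Q_1^t)=0$ and $I(W;Q^t_{i+1})\le I(W;O_i^t)$. Summing over $i$,
$$J\le I(W;O_n^t)\le\sum_i\big[I(X_i;O^t_i)-I(X_i;Q^t_i)\big]. \tag{6}$$

Given $X^{i-1}$, the system $Q_i$ is in a fixed state $\rho$, and $O_i^t$ is in the state $\mathcal N^{X_i}(\rho)^{\otimes t}$. By (F2) and (F3), $I(X_i;O_i^t|X^{i-1})\le t\chi$. Hence $I(X_i;O_i^t)\le I(X_i;X^{i-1})+t\chi$, and (6) yields
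$$J\le\sum_i\big[I(X_i;X^{i-1})-I(X_i;Q_i^t)+t\chi\big]. \tag{7}$$

Adding (5) to (7) with $t=1$ gives $2J\le n(L+\chi)$. The theorem follows from (F1) and (1). ∎

### C. Proof of the Second Adaptive Converse (Theorem 3)

We first show that one output carries little more information about the letter than many copies of the input do.

**Lemma 1.** *Let $X$ be a function of $W$. Given $W=w$, let $Q^t$ be in the state $(\rho^w_{RA})^{\otimes t}$, and let $O$ be in the state $\mathcal N^X(\rho^w)$. Suppose that $\xi,\delta\in(0,1)$ satisfy $2^t\delta^{\xi t/2}\le2^{-L}$. Then $I(X;O)\le I(X;Q^t)+\Delta$, where*
$$\Delta=\frac{\chi+1}\delta+\log\frac1\xi+4+(L+1)\big(2\xi+e^{-\xi t/8}\big).$$

*Proof.* By (F3), choose states $\sigma_w$ with $D(\mathcal N^x(\rho^w)\|\sigma_w)\le\chi$ for all pairs $(x,w)$. Let $\omega=\sum_xp(x)|x\rangle\langle x|\otimes\omega_x$ be the state of $XO$, where $\omega_x$ is an arbitrary state if $p(x)=0$. Put
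$$\sigma=\sum_xp(x)|x\rangle\langle x|\otimes\frac12\Big(\mathbb E[\sigma_W]+2^{-L}\sum_y\omega_y\Big).$$
Then $I(X;O)\le D(\omega\|\sigma)$ and $\omega\le2^{L+1}\sigma$. Thus $F(u):=\mathsf E_{2^u}(\omega\|\sigma)$ vanishes for $u\ge L+1$.

Fix $u\in[0,L+1]$. Let $T=\sum_x|x\rangle\langle x|\otimes T_x$ project onto the positive part of $\omega-2^u\sigma$. Then $\operatorname{Tr}T\omega\ge F(u)$ and $\operatorname{Tr}T\sigma\le2^{-u}$. Define
$$a(x,w)=\operatorname{Tr}T_x\mathcal N^x(\rho^w),\qquad b(x,w)=\operatorname{Tr}T_x\sigma_w .$$
Since $\mathbb E[a(X,W)]=\operatorname{Tr}T\omega$ and $a\le1$,
$$\Pr\{a(X,W)\ge\xi\}\ge F(u)-\xi. \tag{8}$$

Let $W'$ be a copy of $W$ that is independent of $X$. Then $\mathbb E[b(X,W')]\le2^{1-u}$. Data processing under the test $T_x$ gives $\chi\ge a\log(1/b)-1$. So $a\ge\delta$ implies $b\ge2^{-(\chi+1)/\delta}$, and Markov's inequality gives
$$\Pr\{a(X,W')\ge\delta\}\le2^{1-u+(\chi+1)/\delta}. \tag{9}$$

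Let $\alpha$ be the state of $XQ^t$, and let $\beta$ be the product of its marginals on $X$ and $Q^t$. They correspond to the pairs $(X,W)$ and $(X,W')$, respectively. Consider the following test. Read $x$, apply $\mathcal N^x$ and then the test $T_x$ to each of the $t$ copies, and accept if at least $\xi t/2$ copies pass.

Given $(x,w)$, the number of passes is binomial with parameters $t$ and $a(x,w)$. If $a\ge\xi$, the Chernoff bound shows that the test rejects with probability at most $e^{-\xi t/8}$. If $a<\delta$, a union bound shows that it accepts with probability at most $2^t\delta^{\xi t/2}\le2^{-L}\le2^{1-u}$.

Put $g=(\chi+1)/\delta+2+\log(1/\xi)$. By (8), the test accepts $\alpha$ with probability at least $F(u)-\xi-e^{-\xi t/8}$. By (9), it accepts $\beta$ with probability at most $\xi2^{g-u}$. Hence, for $g\le u\le L+1$,
$$F(u)\le \mathsf E_{2^{u-g}}(\alpha\|\beta)+2\xi+e^{-\xi t/8}.$$
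For $u<g$ we use $F(u)\le1$. Integrating over $[0,L+1]$ and applying (F4) to both pairs of states gives
$$D(\omega\|\sigma)\le\log e+g+D(\alpha\|\beta)+(L+1)\big(2\xi+e^{-\xi t/8}\big).$$
Since $D(\alpha\|\beta)=I(X;Q^t)$ and $\log e\le2$, the lemma follows. ∎

We now prove Theorem 3. Inequality (6) for a single run gives $J\le\sum_iI(X_i;O_i)$. By Lemma 1,
$$J\le\sum_i\big[I(X_i;Q_i^t)+\Delta\big]. \tag{10}$$
When (5), (7) and (10) are added, all mutual informations cancel:
$$3J\le n(L+t\chi+\Delta). \tag{11}$$

It remains to choose the parameters. Let $\xi=8\sqrt{(\chi+1)/\log L}$. If $\xi\ge2/3$, the theorem follows from $J\le nL$. Otherwise $\log L>144(\chi+1)$, and we take
$$\delta=L^{-1/2},\qquad t=\Big\lceil\frac{8L}{\xi\log L}\Big\rceil .$$
Since $\xi\log L\ge8$, we have
$$\log\big(2^t\delta^{\xi t/2}\big)=t-\frac{\xi t}4\log L\le-\frac{\xi t}8\log L\le-L,$$
so Lemma 1 applies. Also $t\chi\le\xi L/8+\chi$ and $\xi t/8\ge L/\log L$. Therefore
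$$t\chi+\Delta\le\frac{17}8\xi L+\Big[\chi+(\chi+1)\sqrt L+\log\frac1\xi+4+2\xi+(L+1)e^{-L/\log L}\Big].$$
Here $L>2^{144}$, $\chi+1<(\log L)/144$ and $1/\xi\le\sqrt{\log L}$. The bracket is thus at most
$$\sqrt L\log L\le \frac{7L}{\sqrt{\log L}}\le\frac78\xi L.$$
By (11), $J\le nL(1/3+\xi)$, and (F1) completes the proof. ∎

### D. Proofs for Key Cells (Theorem 4 and Corollary 2)

**Lemma 2.** *Let $\{P_x\}$ be projectors with $\|P_xP_y\|\le\mu$ for $x\neq y$. For every state $\rho$, the $k$-th largest of the numbers $\operatorname{Tr}P_x\rho$ is at most $1/k+\mu$.*

*Proof.* For distinct $x_1,\dots,x_k$, let $V=[P_{x_1}\ \cdots\ P_{x_k}]$. Then $\|\sum_iP_{x_i}\|=\|VV^\dagger\|=\|V^\dagger V\|$. The diagonal blocks of $V^\dagger V$ have norm at most 1 and the other blocks have norm at most $\mu$, so $\|V^\dagger V\|\le1+(k-1)\mu$. Hence the $k$ largest numbers sum to at most $1+(k-1)\mu$. ∎

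*1) Adaptive achievability.* The encoder writes each letter $x$ in $r$ consecutive positions. The reader starts with an input in $\mathcal H_0$ and feeds each key it receives into the next position. Since $\operatorname{Tr}P_x^j\kappa_x^j=1$, every test passes, and the last output is $|x\rangle$. Thus $L$ bits are read without error from $r$ positions.

*2) Non-adaptive converse.* Let $\Pi_j$ project onto the summand $\mathcal H_{j-1}$. The cell is flagged by $z=(j,\text{pass})$ and $z=(j,\text{fail})$, with
$$\mathcal N^x_{j,\rm pass}(\rho)=\operatorname{Tr}P^{j-1}_x\rho,\qquad \mathcal N^x_{j,\rm fail}(\rho)=\operatorname{Tr}(\Pi_j-P_x^{j-1})\rho .$$
The state $\tau^x_z$ is $\kappa^j_x$ on "pass" and is trivial on "fail".

For $j=1$ only "pass" occurs, and we take $\mathcal M_z(\rho)=\operatorname{Tr}\Pi_1\rho$ and $c_z=1$. For $j\ge2$ we take $\mathcal M_z(\rho)=\frac12\operatorname{Tr}\Pi_j\rho$ and $c_z=2$ for both outcomes. These choices satisfy Definition 1.

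Fix $\rho$. The sum in (2) is an average over $x$, and over $j$ with weights $\operatorname{Tr}\Pi_j\rho$. It suffices to bound the contribution of each pair $(x,j)$ of positive weight. Let $\pi_j$ be the maximally mixed state on $\mathcal H_j$. For $j=1$, the choice $\sigma_{1,\rm pass}=\pi_1$ gives at most $\log m_1$.

For $j\ge2$, list the letters as $x_1,x_2,\dots$ in decreasing order of their pass probabilities $a_1\ge a_2\ge\cdots$ on the state $\Pi_j\rho\Pi_j/\operatorname{Tr}\Pi_j\rho$. By Lemma 2, $a_k\le1/k+\mu_{j-1}$. Choose a state
$$\sigma_{j,\rm pass}\ge\frac12\pi_j+\frac12\sum_k\frac{\kappa^j_{x_k}}{k(k+1)},$$
which is possible because the right side has trace at most 1. Since $k(k+1)\le4^k$, (F2) gives
$$D(\kappa^j_{x_k}\|\sigma_{j,\rm pass})\le1+\min\{2k,\log m_j\}.$$
Including the term $\log c_z=1$, the contribution of $(x_k,j)$ is at most
$$1+a_k\big(1+\min\{2k,\log m_j\}\big)\le2+\frac{2k}k+\mu_{j-1}\log m_j=4+\mu_{j-1}\log m_j.$$
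Theorem 1 now gives (4).

*3) Explicit keys.* We construct an $(m,m^{-1/2})$-key family for every integer $m\ge2$ and every alphabet $\mathcal X=[N]$. Let $\mathsf X$ and $\mathsf Z$ be the shift and clock operators on $\mathbb C^m$, so that $\mathsf{ZX}=\zeta\mathsf{XZ}$ for a primitive $m$-th root of unity $\zeta$. On $(\mathbb C^m)^{\otimes N}$, take the generalized Jordan–Wigner operators and the projectors onto their fixed spaces:
$$G_x=\mathsf Z^{\otimes(x-1)}\otimes\mathsf X\otimes I^{\otimes(N-x)},\qquad P_x=\frac1m\sum_{k=0}^{m-1}G_x^k .$$
We have $G_x^m=I$, and $\operatorname{Tr}G_x^k=0$ for $0<k<m$. Hence $P_x$ has rank $m^{N-1}$.

For $x\ne y$ we have $G_xG_y=\zeta^{\pm1}G_yG_x$. So, for $0<k<m$, the operator $G_y^k$ maps the range of $P_x$ into a different eigenspace of $G_x$, and $P_xG_y^kP_x=0$. It follows that $P_xP_yP_x=P_x/m$, and thus $\|P_xP_y\|=m^{-1/2}$.

Use these families with $m_j=2^{\ell_j}$, where $\ell_r=L$ and $\ell_{j-1}=2\lceil\log\ell_j\rceil$. All $\ell_j$ are at least 2, and $\mu_{j-1}\log m_j\le1$. Hence $C_{\rm na}\le\max\{\ell_1,5\}$.

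Finally, $\ell_{r-s}\le2\lambda_s+8$ by induction on $s$. The case $s=0$ is clear. Since $\lambda_s\ge2$, the inductive step is
$$\ell_{r-s-1}\le2\log(2\lambda_s+8)+2\le2\log(6\lambda_s)+2\le2\lambda_{s+1}+8 .$$
Taking $s=r-1$ proves Theorem 4. For the last row of Corollary 1, note that $\lambda_{r-1}=2$ when $r=\log^*L$. ∎

*4) Proof of Corollary 2.* Necessity follows from (1) and Theorem 2.

For sufficiency, put $L_1=\lfloor aL\rfloor$ and $L_2=\lfloor2(b-a)L\rfloor$, so that $L_1+L_2\le L$. Let the cell output the first $L_1$ bits of the letter in the clear, apply the two-level key cell of the next $L_2$ bits, and ignore the remaining bits. If $a=b$, omit the key cell.

In part 2), tensor each $\sigma_z$ with the uniform state on $L_1$ bits. This gives $L_1\le C_{\rm na}\le L_1+O(\log L)$. Repeating only the $L_2$ key bits gives $C_{\rm a}\ge L_1+L_2/2$. The ignored bits do not affect the capacities, so Theorem 2 applies with $L_1+L_2$ in place of $L$. It gives $C_{\rm a}\le L_1+L_2/2+O(\log L)$. Dividing by $L$ yields the limit $(a,b)$. ∎

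### E. Proof for Unitary Cells (Theorem 5)

Let $q$ be a power of two with $L^3\le q<2L^3$, and put $d=q^2$. Read $x\in\{0,1\}^L$ as the coefficient vector of a polynomial over $\mathbb F_q$. The fingerprints $\psi_x\in\mathbb C^d$ in (3) then have overlaps at most $L^{-2}$.

Let $\mathcal H'=\mathbb C|\varnothing\rangle\oplus\mathbb C^d$ and $\mathcal H''=\mathbb C^d\oplus\mathbb C^{\mathcal X}$. The letter $x$ acts on $\mathcal H'\oplus\mathcal H''$ by $U_x=U'_x\oplus U''_x$. Here $U_x'$ exchanges $|\varnothing\rangle$ with $|\psi_x\rangle$, and $U''_x$ exchanges $|\psi_x\rangle$ with $|x\rangle$. Each is the identity on the orthogonal complement of the exchanged vectors. With two uses of the same letter, the reader maps $|\varnothing\rangle$ to $|\psi_x\rangle$, moves this vector into $\mathcal H''$, and maps it to $|x\rangle$. Hence $C_{\rm a}\ge L/2$.

Now consider a non-adaptive procedure. By enlarging $R$, we may assume that the probe is pure. Let $\rho_i$ be its marginal on $A_i$. Let $F_x$ project onto the span of $|\psi_x\rangle$ and $|x\rangle$ in $\mathcal H''$, so that $\|F_xF_y\|\le L^{-2}$ for $x\ne y$. Let $\mathcal L_i$ consist of the $L^2$ letters with the largest values of $\operatorname{Tr}F_x\rho_i$. By Lemma 2, every other letter has $\operatorname{Tr}F_x\rho_i\le2L^{-2}$.

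Define $V_{i,x}=U_x$ for $x\in\mathcal L_i$, and $V_{i,x}=U'_x\oplus I$ otherwise. Then $U_x-V_{i,x}=(U_x-V_{i,x})F_x$. So every unit vector $\varphi$ with marginal $\rho_i$ on $A_i$ satisfies
$$\|(U_x-V_{i,x})\varphi\|\le\frac{2\sqrt2}L\le\frac3L\qquad\text{for all }x. \tag{12}$$

Let $\omega_k$ be the output state, averaged over messages, when $V_{i,x_i}$ replaces $U_{x_i}$ at all positions $i\le k$. Unitaries at other positions do not change the marginal on $A_k$. Hence (12) gives $\frac12\|\omega_k-\omega_{k-1}\|_1\le3/L$. The two states coincide after $B_k$ is traced out, so (F5) gives
$$|S(\omega_k)-S(\omega_{k-1})|\le\frac6L\log(1+2d+2^L)+2=O(1).$$

For each $i$, the operators $V_{i,x}$ span a space of dimension at most $K=(d+1)^2+L^2+1$. Since the probe is pure, $\omega_n$ has rank at most $K^n$. Therefore
$$I(W;RB^n)\le S(\omega_0)\le n\big(\log K+O(1)\big)=O(n\log L).$$
By (F1), $C_{\rm na}=O(\log L)$. ∎

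### F. Proof for the Binary Cell (Theorem 6)

*1) Non-adaptive capacity.* The instrument does not depend on $x$, so the cell is flagged with all weights equal to 1. We bound the terms of (2).

For the key branch, take $\sigma=\operatorname{diag}(\cos^2\theta,\sin^2\theta)$. Then $D(\kappa_x\|\sigma)=h_0$ for both letters. The branch that returns the qubit and the outcome $Z=0$ contribute nothing.

For $z=\pm1$, write $p(z)=\frac12+zs$, and take $\sigma_z$ to be the average of the $\tau_z^x$ under $p$. The corresponding term of (2) is $\eta I_z\operatorname{Tr}E_z\rho$, where $I_z=\sum_xp(x)D(\tau_z^x\|\sigma_z)$. The divergences of $\mathrm{Bern}(1/2)$ and $\mathrm{Bern}(0)$ from $\mathrm{Bern}(1/4)$ are $\nu/2$ and $\nu$. By (F2) and Pinsker's inequality,
$$I_z=\frac{3\nu}4-\frac{\nu zs}2-D\Big(\mathrm{Bern}\big(\tfrac14+\tfrac{zs}2\big)\,\Big\|\,\mathrm{Bern}\big(\tfrac14\big)\Big)\le\frac{3\nu}4-\frac{\nu zs}2-\frac{s^2}2 .$$
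We have $E_{+1}+E_{-1}=\operatorname{diag}(1,\frac13)$ and $E_{+1}-E_{-1}=\frac1{\sqrt3}(|0\rangle\langle1|+|1\rangle\langle0|)$. Hence, on the qubit,
$$\frac{3\nu}4I-\sum_{z=\pm1}I_zE_z\ \ge\ \begin{pmatrix}\frac{s^2}2&\frac{\nu s}{2\sqrt3}\\[2pt] \frac{\nu s}{2\sqrt3}&\frac\nu2+\frac{s^2}6\end{pmatrix}\ \ge\ 0 .$$
The last step holds because the diagonal is nonnegative and the determinant is at least $s^2\nu(3-\nu)/12\ge0$.

Thus $\Gamma\le\max\{h_0,\,3\eta\nu/4\}=h_0$. The probe $|2\rangle$ with uniform letters shows that $\chi\ge h_0$. By Theorem 1 and (1), $C_{\rm na}=h_0$.

*2) Adaptive achievability.* Write each letter twice. The reader probes the first position with $|2\rangle$ and feeds $|\kappa_x\rangle$ into the second. This defines a classical–quantum channel. With uniform $X$, the HSW theorem gives
$$2C_{\rm a}\ge(1-\eta)h_0+\eta\,I(X;ZY), \tag{13}$$
where the mutual information is computed in the trine branch. In that branch,
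$$u:=\Pr\{Z=X\}=\tfrac23\cos^2(\tfrac\pi6+\theta),\qquad v:=\Pr\{Z=-X\}=\tfrac23\cos^2(\tfrac\pi6-\theta).$$
Hence $u+v=1-\frac23\sin^2\theta$ and $v-u=\frac1{\sqrt3}\sin2\theta$.

For any conditional distribution $\tilde p$, we have $I(X;ZY)\ge\mathbb E[\log 2\tilde p(X|Z,Y)]$. For $z=\pm1$, choose $\tilde p(z|z,1)=1$, $\tilde p(z|z,0)=\frac13$ and $\tilde p(-z|z,0)=\frac23$. For $Z=0$, let $\tilde p$ be uniform. Then
$$I(X;ZY)\ge\frac u2+\frac u2\log\frac23+v\log\frac43=\frac{3\nu}4+\frac{\nu\sin2\theta}{4\sqrt3}-\frac{\nu\sin^2\theta}2 .$$
Substituting this into (13) and using $3\eta\nu/4=h_0$, we obtain
$$C_{\rm a}\ge h_0\left(1+\frac2{3\nu}\Big[\frac{\nu\sin2\theta}{4\sqrt3}-\frac{\nu\sin^2\theta}2-h_0\Big]\right).$$

For $\sin\theta=2^{-8}$, the first term in the bracket exceeds $4.67\times10^{-4}$ and the second is below $0.04\times10^{-4}$. Also $h_0\le2^{-16}(16+\log e)<2.67\times10^{-4}$. So the bracket exceeds $1.96\times10^{-4}$. Since $2/(3\nu)>1.6$, we conclude that $C_{\rm a}\ge1.0003\,h_0$. ∎
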